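\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\partial}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Spike-Vortex Solutions of Two-Component Nonlinear Schr\"odinger Systems for All Coupling Constants $0<\beta<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a focusing--defocusing cubic Schr\"odinger system on $\R^2$, Lin and Wei constructed half-skyrmions made of $k$ spikes around a vortex of degree $d$ when the coupling constant $\beta>0$ is small. We remove the smallness assumption. Such solutions exist for every $0<\beta<1$, every $d\ge1$ and every $k\ge d\max\{2,C_0\sqrt\beta\}$, where $C_0$ is an absolute constant, and the bound $\beta<1$ is optimal. We also determine the pairs $(d,k)$ for which the asymptotic form of Lin and Wei occurs as $\beta\to0$: the necessary and sufficient condition is $k\ge2d$. The construction uses degree theory and assumes no nondegeneracy of the coupled spike or of the vortex.
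\end{abstract}

\section{Introduction}

A binary Bose--Einstein condensate whose intraspecies scattering lengths have opposite signs is focusing in one component and defocusing in the other. The first component can carry spikes and the second a vortex. The standing waves considered in \cite{LW} solve
\begin{equation}\label{sys}
\begin{cases}
\Delta u-u+u^3+\beta u|v|^2=0&\text{in }\R^2,\\
\Delta v+v-|v|^2v+\beta u^2v=0&\text{in }\R^2,\\
u>0,\qquad u\to0,\quad |v|\to1&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $v$ is complex-valued. A solution defines the map $\vec n=(v,u)/\sqrt{|v|^2+u^2}$ into $S^2$, whose topological charge is $Q=\frac1{4\pi}\int\vec n\cdot(\pp_1\vec n\wedge\pp_2\vec n)$.

For $\beta=0$ the first equation has the positive radial solution $w$. The second has the vortex $v_d=S_d(r)e^{id\theta}$, where $S_d$ increases from $0$ to $1$ and vanishes to order $d$ at the origin (cf.~\cite{HH}). Let
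\[
\xi_j=le^{2\pi ij/k},\qquad u_l=\sum_{j=0}^{k-1}w(\cdot-\xi_j),\qquad k\ge2 .
\]
The main theorem of Lin and Wei \cite{LW} states that if $d=1$ or $2(d-1)\not\equiv0\pmod k$, then for sufficiently small $\beta>0$ there is a solution with
\begin{equation}\label{form}
u=u_l+O(\beta),\qquad v=v_d\,(1+O(\beta)),\qquad l=\hat l_\beta+O(1).
\end{equation}
Here $\hat l_\beta$ is the large root of $\hat l^{5/2}e^{-2\hat l\sin(\pi/k)}=\beta$, and we understand the errors in the supremum norm.

That construction perturbs the uncoupled system. When $\beta$ is not small, each spike deforms $v$ by an amount of order one, and we do not know whether the resulting coupled spike is unique or nondegenerate. Wei and Yan \cite{WY} showed that a large number of spikes can replace a small parameter; see \cite{LWW} for systems. In those works the spikes are nondegenerate and are held in place by prescribed potentials. In \eqref{sys} they are held by the flow around the vortex, which they themselves distort. Nondegeneracy of $v_d$ is also delicate for $d\ge2$. It was proved only recently for $d=2,3$ by del Pino, Liu, Musso, Wei and Yang \cite{DLMWY}; see \cite{Re} for a computer-assisted treatment of $d=4$.

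We identify $\R^2$ with $\mathbb C$. We call a real function $u$, or a complex function $v$, \emph{symmetric} if
\[
u(e^{2\pi i/k}x)=u(\bar x)=u(x),\qquad v(e^{2\pi i/k}x)=e^{2\pi id/k}v(x),\quad v(\bar x)=\overline{v(x)} .
\]
For $k\ge2d$, a symmetric $v$ is \emph{admissible} if $v\neq0$ in $\R^2\setminus\{0\}$ and $0\le\arg v\le d\pi/k$ for $0\le\theta\le\pi/k$. The origin is then the only zero of $v$, and it has degree $d$. A \emph{$(d,k)$-solution} is a solution of \eqref{sys} with $u$ symmetric and $v$ admissible. Our main result is the following.

\begin{thm}\label{t1}
There are absolute constants $C_0$ and $C$ with the following property. Let $d,k\in\mathbb N$ and
\[
0<\beta<1,\qquad k\ge d\,\max\{2,\,C_0\sqrt\beta\},\qquad \ep=\sqrt{1-\beta}.
\]
Then \eqref{sys} has a $(d,k)$-solution with $u$ nonradial and $Q=d/2$. For some $l>0$,
\begin{equation}\label{shape}
u(\xi_j)\ge\frac\ep2,\qquad u(x)\le C\ep\exp\Big(-\frac{2\ep}3\min_j|x-\xi_j|\Big),
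\end{equation}
and $L=2\ep l\sin\frac\pi k$ satisfies $L\ge3$ and
\begin{equation}\label{law}
C^{-1}\frac{\beta d^2}{k^2}\le L^{5/2}e^{-L}\le C\,\frac{\beta d^2}{k^2}.
\end{equation}
If $d$ and $k\ge2d$ are fixed and $\beta\to0+$, these solutions satisfy \eqref{form}.
\end{thm}

Thus for each $\beta\in(0,1)$ and each $d$ there are infinitely many geometrically distinct solutions of charge $d/2$. Our second result shows that neither $\beta<1$ nor $k\ge2d$ can be relaxed.

\begin{thm}\label{t2}
\begin{itemize}
\item[(i)] If $\beta>1$, then \eqref{sys} has no solution. If $\beta=1$ and $k\ge C_0d$, then $u$ is radial in every $(d,k)$-solution.
\item[(ii)] Fix $2\le k<2d$. Suppose that, along a sequence $\beta\to0+$, solutions of \eqref{sys} satisfy
\[
\|u-u_l\|_\infty+\|v-v_d\|_\infty=O(\beta^{2/3}),\qquad l\to\infty,\quad l=O(|\log\beta|).
\]
Then for small $\beta$ the quotient $v/v_d$ is unbounded near the origin.
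\end{itemize}
\end{thm}

For $k<2d$ we can still find solutions if the error in $v$ is measured additively. Write $\langle z,z'\rangle=\operatorname{Re}(\bar zz')$ and
\[
\mathcal L\phi=\Delta\phi+(1-S_d^2)\phi-2\langle v_d,\phi\rangle v_d .
\]

\begin{thm}\label{t3}
Let $2\le k<2d$, and suppose that $\mathcal L\phi=0$ has no nonzero bounded symmetric solution. Then for small $\beta>0$ there is a symmetric solution of \eqref{sys} with $Q=d/2$ and
\[
u=u_l+O(\beta),\qquad v=v_d+O(\beta),\qquad l=\hat l_\beta+O(1).
\]
\end{thm}

\noindent{\bf Remarks:}

\noindent1. For $k\ge C_0d$ and $\beta>0$, a $(d,k)$-solution with nonradial $u$ exists if and only if $\beta<1$. We do not compute the best $C_0$, and we leave open the range $2d\le k<C_0\sqrt\beta\,d$.

\noindent2. Solutions of the form \eqref{form} exist if and only if $k\ge2d$. This agrees with \cite{LW} for $d=1$, and corrects the statement there for pairs such as $(d,k)=(2,3)$. The function space of \cite{LW} uses the factor $e^{2\pi i/k}$ in place of $e^{2\pi id/k}$, and $v_d$ has that symmetry only when $d\equiv1\pmod k$.

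\noindent3. By \cite[Theorem 1.1]{DLMWY}, for $d=2,3$ the bounded kernel of $\mathcal L$ is spanned by $iv_d$, $\pp_1v_d$, $\pp_2v_d$. No nonzero combination of these is symmetric. So for $d\le3$ every number $k\ge2$ of spikes occurs, with no arithmetic restriction. For general $d$, Theorem \ref{t3} is conditional.

\medskip
In Section 2 we study the vortex profile and the coupled spikes. In Section 3 we solve the second equation for a given first component. Section 4 solves the first equation up to a multiplier, and Section 5 computes the sign of the multiplier. The three theorems are proved in Sections 6, 7 and 8.

Throughout, $f\asymp g$ means $C^{-1}g\le f\le Cg$. We denote by $\chi_\Lambda(r)$ a smooth cutoff equal to $1$ on $[\Lambda^{-1},\Lambda]$ and supported in $[\Lambda^{-2},\Lambda^2]$, with $r|\chi_\Lambda'|\le C/\log\Lambda$. Note that $\int_{\R^2}|\nabla\chi_\Lambda|^2\to0$ as $\Lambda\to\infty$.

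\section{Properties of the Vortex and of Coupled Spikes}

Suppose $-\ep^2\nabla\cdot(a\nabla y)+cy\le h$ in $B_s(x)$, where $1\le a\le C$, $\ep|\nabla a|\le C$ and $c\ge1/C$. Comparison with a constant plus a multiple of $\sum_j\cosh(\nu(z_j-x_j)/\ep)$, for small fixed $\nu>0$, gives
\begin{equation}\label{bar}
y(x)\le C\sup h_++Ce^{-\nu s/2\ep}\sup|y| .
\end{equation}

\begin{lem}\label{lS}
There are absolute constants $K,C$ such that for $r\ge Kd$,
\[
S_d\ge\tfrac12,\qquad 1-S_d^2\le Cd^2r^{-2},\qquad 0<S_d'\le Cd^2r^{-3}.
\]
Moreover $S_d'=(1+o(1))d^2r^{-3}$ as $r/d\to\infty$, uniformly in $d$.
\end{lem}

\begin{proof}
If $S_d\le\frac12$ on $[2d,2d+8]$, then $-\Delta S_d\ge S_d/2$ on a disc of radius $4$. This is impossible, since the first Dirichlet eigenvalue of that disc is less than $\frac12$. Hence $S_d>\frac12$ for $r\ge10d$. We have
\begin{align*}
-\Delta(1-S_d)+S_d(1+S_d)(1-S_d)&=d^2r^{-2}S_d,\\
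-\Delta S_d'+\big(3S_d^2-1+(d^2+1)r^{-2}\big)S_d'&=2d^2r^{-3}S_d,
\end{align*}
and $S_d'\le C$ for $r\ge10d$ by interior estimates. The two bounds follow in turn from \eqref{bar} on discs of radius $r/2$. For the last assertion at $r=r_1$, apply \eqref{bar} to $\pm(S_d'-d^2r_1^{-3})$ on a disc of radius $\sqrt{r_1}$.
\end{proof}

The substitution $u(x)=\ep U(\ep x)$, $v(x)=V(\ep x)$ turns \eqref{sys} into
\begin{equation}\label{res}
-\Delta U+U=(U^2+bn)U,\qquad-\Delta V=(bU^2-n)V,\qquad|V|^2=1+\ep^2n,
\end{equation}
with $b=\beta$ and $\ep^2=1-\beta$. Until Section 6 we treat $b$ and $\ep$ as independent parameters.

For $(b,\ep)\in[0,1]^2$, a \emph{free spike} is a pair $U>0$, $N\ge0$ of bounded, exponentially decaying functions such that
\[
-\Delta U+U=(U^2+bN)U,\qquad-\Delta\rho=(bU^2-N)\rho,\qquad\rho=(1+\ep^2N)^{1/2}.
\]
Fix $Z(y)=y_1\chi(y)$, where $\chi\in C_c^\infty(B_1)$ is radial, nonnegative and not identically zero.

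\begin{lem}\label{lfree}
Every free spike is radial about some point, with $U'<0$ away from that point. There are absolute constants $M_0,c_0>0$ such that, if the centre is the origin,
\[
U(0)^2\ge\tfrac12,\qquad U\le M_0e^{-0.9|y|},\qquad\int U\pp_1Z\ge2c_0 .
\]
\end{lem}

\begin{proof}
If $b\ep=0$, then $N=bU^2$, and $U$ is a translate of $(1+b^2)^{-1/2}w$ by \cite{GNN,K}. Let $b\ep>0$. We use the theorem of Busca and Sirakov \cite{BS} on systems $\Delta u_i+f_i(u_1,u_2)=0$, $i=1,2$. Suppose that $f\in C^1$, that $\pp_jf_i\ge0$ for $i\ne j$, and that $Df(0)$ has negative diagonal entries and positive determinant. Then each component of a positive solution vanishing at infinity is radial about some point, with negative radial derivative. This applies to $(U,\rho-1)$, for which $Df(0)=\operatorname{diag}(-1,-2\ep^{-2})$. The two centres agree because $bU^2=N-\Delta\rho/\rho$.

At the centre, $N\le bU^2$ and $1\le U^2+bN\le2U^2$. If $U(0)\to\infty$ along a sequence, then $U(y/U(0))/U(0)$ subconverges to a function $\hat U\ge0$ with $\hat U(0)=1$ and $-\Delta\hat U\ge\hat U^3$. Nonnegative superharmonic functions on $\R^2$ are constant, so this is impossible. Hence $U,N\le C$.

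In $\{y_1>0\}$ the function $-\pp_1U$ is a positive supersolution for $-\Delta+1-3U^2-bN$, so this operator is nonnegative there. Test it with $U\eta^2$, where $\eta\in C_c^\infty(\{y_1>0\})$, and use the equation for $U$. We obtain
\[
2\int U^4\eta^4\le\int U^2|\nabla(\eta^2)|^2,\qquad\text{hence}\qquad\int U^4\eta^4\le4\int|\nabla\eta|^4 .
\]
Scaling $\eta$ and using monotonicity gives $U\le C/|y|$. Then \eqref{bar}, applied to $(\rho-1)/\ep^2$, gives $N\le C/|y|^2$. The exponential bound follows by comparison.

By these bounds, a sequence of centred free spikes subconverges to a centred free spike, with $U,\rho$ converging in $C^1_{\rm loc}$ and $N$ weak-$*$. Since $\int U\pp_1Z=-\int Z\pp_1U>0$ for each of them, the last bound follows.
\end{proof}

\begin{lem}\label{lvan}
Let $|\phi|\le\delta$ and $|\Delta\phi|\le C_1(|\phi|+\delta r^d)$ in $B_1$. Assume either that $\phi=O(r^d)$, or that $\phi$ is complex-valued and symmetric with $k\ge2d$. Then $|\phi|\le C(d,C_1)\,\delta r^d$.
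\end{lem}

\begin{proof}
Suppose $|\phi|\le C\delta r^j$ with $0\le j<d$. Then $|\Delta\phi|\le C\delta r^j$. Expanding the Newtonian potential gives $\phi=h+O(\delta r^{j+3/2})$, where $h$ is a uniquely determined harmonic polynomial of degree at most $j+1$ with coefficients $O(\delta)$. It has no terms of degree $i<d$. This is clear in the first case, and in the second it holds because $\pm i\not\equiv d\pmod k$. So $|\phi|\le C\delta r^{j+1}$, and we conclude by induction.
\end{proof}

\section{The Vortex Component and Error Estimates}

In Sections 3--5 we assume $k\ge2d$, $0<\ep\le1$ and $0\le b\le1$. For $R>0$ put
\[
P_j=Re^{2\pi ij/k},\quad P=P_0,\quad L=2R\sin\tfrac\pi k,\quad D(x)=\min_j|x-P_j|,\quad\Omega=\{|\theta|<\tfrac\pi k\}.
\]
Thus $D=|x-P|$ in $\Omega$, and $R\asymp kL$. We assume $L\ge L_0$, a large absolute constant. \emph{All constants are absolute unless stated otherwise, and $o(1)$ refers to $L\to\infty$, uniformly in everything else.} We also write
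\[
S=S_d(r/\ep),\quad A=d\,\nabla\theta,\quad q=\frac dR,\quad\hat q=\frac d{\min\{r,R\}},\quad\kappa=b\ep q,\quad r_0=Kk,
\]
where the constant $K$ of Lemma \ref{lS} will be enlarged once below. Since $1/R\le q\le\pi/L$,
\begin{equation}\label{tail}
e^{-D/4}\le Cq^2\ \text{ for }r\le R/2,\qquad\hat q\,e^{-D/4}\le Cq\ \text{ for }r\ge r_0 .
\end{equation}

Let $g$ be continuous and symmetric, with
\begin{equation}\label{g}
0\le g\le bM^2e^{-4D/3},\qquad M=M_0+1 .
\end{equation}
We want to solve
\begin{equation}\label{V}
-\Delta V=(g-n)V,\qquad n=(|V|^2-1)/\ep^2 .
\end{equation}
There is a real solution $\rho_0$ between the subsolution $1$ and the supersolution $(1+\ep^2\sup g)^{1/2}$. Put $a=\rho_0^2=1+\ep^2n_0$. We have $(-\Delta+2\ep^{-2})(\rho_0-1)\le Cg$. Since $D$ is $1$-Lipschitz and $4/3<\sqrt2$, convolution with the fundamental solution and interior estimates give
\begin{equation}\label{rho}
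n_0+\ep^{-1}|\nabla\rho_0|+|\Delta\rho_0|\le Cb\,e^{-4D/3}.
\end{equation}

The next identity replaces nondegeneracy of the vortex. Let $\Omega^+=\{0<\theta<\pi/k\}$.

\begin{lem}\label{lpos}
Let $V=V_1+iV_2$ be admissible and $-\Delta V=pV$, with $p$ real, bounded and symmetric. Then for every symmetric $\phi=\phi_1+i\phi_2\in C^1_c(\R^2\setminus\{0\})$,
\[
\mathcal Q_V(\phi):=\int_{\R^2}|\nabla\phi|^2-p|\phi|^2=2k\sum_{j=1}^2\int_{\Omega^+}V_j^2\,|\nabla(\phi_j/V_j)|^2\ge0 .
\]
\end{lem}

\begin{proof}
Since $d\pi/k\le\pi/2$, the strong maximum principle gives $V_1,V_2>0$ in $\Omega^+$. There
\[
|\nabla\phi_j|^2-p\phi_j^2=V_j^2|\nabla(\phi_j/V_j)|^2+\nabla\cdot(\phi_j^2\nabla V_j/V_j).
\]
On each side of $\Omega^+$, symmetry gives $\phi=sV$ with $s$ real, and $\langle V,\pp_\nu V\rangle=0$. If $V_j$ vanishes on a side, then $\phi_j/V_j$ is bounded by Hopf's lemma, and that component has zero flux. Hence the total flux is $s^2\langle V,\pp_\nu V\rangle=0$.
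\end{proof}

Let $\tilde\rho=1+\eta(r/r_0)(\rho_0-1)$, where $\eta$ is a fixed cutoff equal to $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Following the division method of \cite{M,LM}, we write
\[
V=fe^{id\theta}\omega,\qquad f=\tilde\rho S,\qquad\omega=\tau e^{i\psi},\qquad t=\tau^2-1 .
\]
For admissible $V$ we take $|\psi|\le\pi/2$, with $\psi=0$ on the rays $\theta\in\frac\pi k\mathbb Z$.

\begin{lem}\label{lV}
Equation \eqref{V} has exactly one bounded admissible solution $V$. It satisfies $|V|\le\rho_0$, $|V|\to1$ at infinity, and
\begin{equation}\label{en}
\int_\Omega S^2|\pp_r\omega|^2+\int_{\Omega\cap\{r>r_0\}}\big(|\nabla\omega|^2+\ep^{-2}t^2\big)\le C\kappa^2 .
\end{equation}
For fixed $d,k,\ep$ and bounded $R$, both $V$ and $\rho_0$ depend continuously in $C^1_{\rm loc}$ on $g\in C^0_{\rm loc}$.
\end{lem}

\begin{proof}
Uniqueness is a vector version of the argument of \cite{BO}. For two solutions $V,\tilde V$, the equations give
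\[
\mathcal Q_V(\chi_\Lambda\tilde V)+\mathcal Q_{\tilde V}(\chi_\Lambda V)+\ep^2\int\chi_\Lambda^2(n-\tilde n)^2=\int|\nabla\chi_\Lambda|^2(|V|^2+|\tilde V|^2)\to0 .
\]
So $|V|=|\tilde V|$, and the quotients $\tilde V_j/V_j$ are constant in $\Omega^+$. Their values on the two sides show that $\tilde V=V$. The scalar form of this argument shows that $\rho_0$ is unique.

For existence, minimize
\[
E(V)=\int_{B_\Lambda}\tfrac12|\nabla V|^2+\tfrac1{4\ep^2}(|V|^2-1)^2-\tfrac12g|V|^2
\]
among symmetric maps equal to $fe^{id\theta}$ on $\pp B_\Lambda$. Let $\alpha=d\pi/k$. The map
\[
se^{i\vartheta}\mapsto s\exp\big(i\min\{\operatorname{dist}(\vartheta,\pi\mathbb Z),\alpha\}\big)
\]
is $1$-Lipschitz, preserves the modulus, and sends each of the lines $\R$ and $e^{i\alpha}\R$ into itself. Composing with it in $\Omega^+$, we get a minimizer with $0\le\arg V\le\alpha$ there. It solves \eqref{V} in $B_\Lambda$. The strong maximum principle for $\langle1,V\rangle$ and $\langle e^{i\alpha},V\rangle$, which are even across the respective sides, shows that $V\ne0$ away from the origin. The quotient $W=V/\rho_0$ solves
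\begin{equation}\label{W}
\nabla\cdot(a\nabla W)+\ep^{-2}a^2(1-|W|^2)W=0,
\end{equation}
so $|W|\le1$. In particular $\tau\le3$ for $r\ge r_0$. By Lemma \ref{lvan}, $\omega$ is bounded near the origin.

Minimality and integration by parts give
\begin{equation}\label{split}
0\ge E(V)-E(fe^{id\theta})=\int_{B_\Lambda}\tfrac12f^2|\nabla\omega|^2+f^2A\cdot\langle i\omega,\nabla\omega\rangle+\frac{f^4t^2}{4\ep^2}-\tfrac12Ft,
\end{equation}
where
\[
F=S^2\tilde\rho\Delta\tilde\rho+2f\nabla S\cdot\nabla\tilde\rho+f^2\big(g-\ep^{-2}S^2(\tilde\rho^2-1)\big).
\]
For $r\ge2r_0$ this equals $S\nabla S\cdot\nabla a+aS^2(1-S^2)n_0$. For $r\le2r_0$ it is $O(bS^2e^{-D})$. By Lemma \ref{lS}, \eqref{tail} and \eqref{rho},
\begin{equation}\label{F}
|F|\le Cbq^2S^2e^{-D/2}.
\end{equation}

It remains to control the second term of \eqref{split}. For $r\le r_0$ the weight $f=S$ is radial. In terms of the Fourier coefficients of $\omega$,
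\[
\int_0^{2\pi}\big(|\omega_\theta|^2+2d\langle i\omega,\omega_\theta\rangle\big)d\theta=2\pi\sum_{j\in k\mathbb Z}(j^2+2dj)|\omega_j|^2\ge0,
\]
because $k\ge2d$. For $r\ge r_0$ we split $f^2=S^2+(f^2-S^2)$ and use
\[
\int_0^{2\pi}\tau^2\psi_\theta\,d\theta=\int_0^{2\pi}t\,(\tau^2\psi_\theta+4\psi\tau\tau_\theta)\,d\theta .
\]
Since $|A|\le1/K$, $\tau\le3$ and $|\psi|\le\pi/2$, the part with $S^2$ is at most $CK^{-1}\int_{r>r_0}|t||\nabla\omega|$, with $C$ independent of $K$. We fix $K$ so large that the positive terms absorb it. The other part has integrand $O(\kappa e^{-D/2}|\nabla\omega|)$. Young's inequality and \eqref{F} now give \eqref{en} on $\Omega\cap B_\Lambda$.

Let $\Lambda\to\infty$. A subsequence converges in $C^1_{\rm loc}$ to a solution satisfying \eqref{en}. As its gradient is bounded, $|V|\to1$ at infinity, and it is admissible by the strong maximum principle. The same compactness and uniqueness give continuity in $g$.
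\end{proof}

For $r\ge2r_0$ we have $V=S\sigma e^{i(d\theta+\psi)}$ with $\sigma=\rho_0\tau$. Put
\[
m=n_0-n\ge0,\qquad H=|\nabla(\sigma-\rho_0)|+\ep^{-1}|\sigma-\rho_0| .
\]

\begin{lem}\label{lpt}
For $r\ge4r_0$ we have $|\tau-1|+|\nabla\psi|\le Cbq$ and $m\le C\hat q^2$. Moreover
\begin{equation}\label{H}
\|H\|_{L^2(\Omega\cap\{r>s\})}\le C\kappa\,d/s\qquad\text{for }8r_0\le s\le R .
\end{equation}
\end{lem}

\begin{proof}
The equation for $\omega$ is
\[
-\nabla\cdot(f^2\nabla\omega)-2if^2A\cdot\nabla\omega-i(A\cdot\nabla f^2)\omega+\ep^{-2}f^4t\omega=F\omega .
\]
A disc of radius $2\ep$ centred in $\{r\ge3r_0\}$ meets at most two copies of $\Omega$. In the variable $x/\ep$ we have on this disc
\[
|\Delta\omega|\le C(|\nabla\omega|+|t|+\kappa),\qquad\|\nabla\omega\|_{L^2}+\|t\|_{H^1}\le C\kappa .
\]
Interior $W^{2,2}$ and then $W^{2,4}$ estimates apply to $\omega$ minus its mean. In the original variable they give $\ep|\nabla\omega|+|t|\le C\kappa$ for $r\ge3r_0$.

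Next, $T=|W|=S\tau$ satisfies
\[
-\ep^2\nabla\cdot\big(a\nabla(1-T)\big)+a^2T(1+T)(1-T)=\ep^2aT|A+\nabla\psi|^2\le C\ep^2\hat q^2 .
\]
By \eqref{bar} on discs of radius $r/4$, we get $1-T\le C\ep^2\hat q^2$. This bounds $m=a(1-T^2)/\ep^2$.

Finally, we have
\[
-\nabla\cdot(f^2\nabla\tau)+\ep^{-2}f^4t\tau=F\tau-f^2\tau(2A+\nabla\psi)\cdot\nabla\psi .
\]
Testing with $\eta(2r/s)^2(\tau-1)$ in $\Omega$ gives
\[
\int_{\Omega\cap\{r>s\}}|\nabla\tau|^2+\frac{(\tau-1)^2}{\ep^2}\le C\int_{\Omega\cap\{r>s/2\}}\ep^2F^2+\frac{d^2}{s^2}|\nabla\psi|^2+\frac{t^2}{s^2}\le C\kappa^2\frac{d^2}{s^2}.
\]
Since $H\le C(|\nabla\tau|+|\tau-1|/\ep)$, this proves \eqref{H}.
\end{proof}

\section{Reduction by Degree Theory}

Let $\mathcal X$ be the space of continuous symmetric real functions for which $\|U\|_R=\sup e^{2D/3}|U|$ is finite. The space does not depend on $R$, and the norm depends continuously on $R$. Let $Z_R$ be the symmetric function equal to $Z(\cdot-P)$ in $\Omega$, and let
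\[
\mathcal O_R=\Big\{U\in\mathcal X:\ \|U\|_R<M,\ \int_\Omega U\pp_1Z_R>c_0\Big\}.
\]
For $U\in\overline{\mathcal O_R}$ the function $g=bU_+^2$ satisfies \eqref{g}, and so determines $n_0$ and $m$. We look for $(U,\lambda)$ with
\begin{equation}\label{red}
(-\Delta+1+bm)U=(U^2+bn_0)U_++\lambda Z_R,\qquad\int UZ_R=0 .
\end{equation}

\begin{lem}\label{lcomp}
Let $U\in\overline{\mathcal O_R}$ solve \eqref{red} along a sequence of parameters with $L\to\infty$. Along a subsequence, $(b,\ep)$ converges, $\lambda\to0$, and
\[
\sup_\Omega e^{2D/3}|U-U_*(\cdot-P)|\to0,
\]
where $(U_*,N)$ is a free spike centred at $0$ for the limiting $(b,\ep)$. Consequently, for $L\ge L_0$, every solution in $\overline{\mathcal O_R}$ lies in $\mathcal O_R$ and satisfies $|\lambda|\le1$, $U>0$, $U(P)\ge\frac12$, and $U\ge1/C$ on $B_1(P)$.
\end{lem}

\begin{proof}
By Lemma \ref{lpt}, $m\to0$ locally around $P$. Testing \eqref{red} with $Z_R$ shows that $\lambda$ is bounded. Since $m\ge0$,
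\[
|U|\le C(1-\Delta)^{-1}e^{-2D}\le Ce^{-0.9D}.
\]
After translation by $P$, the functions $U,\rho_0$ subconverge in $C^1_{\rm loc}$ to $U_*,\rho$, and $n_0$ subconverges weak-$*$ to $N$. The convergence of $U$ holds in the stated weighted norm. The limits satisfy
\[
-\Delta U_*+U_*=(U_*^2+bN)(U_*)_++\lambda Z,\qquad-\Delta\rho=\big(b(U_*)_+^2-N\big)\rho,
\]
with $\rho^2=1+\ep^2N$.

The second equation implies $b\int N\pp_1(U_*)_+^2=0$. For $\ep>0$ this follows on multiplying by $\pp_1\rho$, and for $\ep=0$ we have $N=b(U_*)_+^2$. Multiplying the first equation by $\pp_1U_*$ then gives $\lambda\int U_*\pp_1Z=0$. This integral is at least $c_0$, so $\lambda=0$ and $U_*\not\equiv0$. By the maximum principle $(U_*,N)$ is a free spike.

Its centre lies on the $y_1$-axis by symmetry. By strict monotonicity, $\int U_*Z$ has the sign of the first coordinate of the centre. So the centre is $0$. The remaining assertions follow from Lemma \ref{lfree}. In particular $U>0$ on the support of $Z_R$, and hence everywhere by the maximum principle.
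\end{proof}

For $h\in\mathcal X$ let $\mathcal Ph$ be the solution of $(1-\Delta)\mathcal Ph=h+\lambda Z_R$ with $\int Z_R\mathcal Ph=0$. Let $\mathcal T_0U=\mathcal P(U_+^3)$ and $U_R=\sum_jw(\cdot-P_j)$.

\begin{lem}\label{llin}
Fix $k$. For large $R$, with constants depending on $k$ and operator norms induced by $\|\cdot\|_R$,
\[
\|\mathcal P\|\le C,\qquad\|U_R-\mathcal T_0U_R\|_R\le Ce^{-L},\qquad\|(I-\mathcal T_0'(U_R))^{-1}\|\le C .
\]
\end{lem}

\begin{proof}
The first bound follows by convolution, as $\int Z_R(1-\Delta)^{-1}Z_R\ge1/C$. The second holds because $\|U_R^3-\sum_jw^3(\cdot-P_j)\|_R$ and $\int U_RZ_R$ are $O(e^{-L})$.

The operator $\mathcal T_0'(U_R)$ is compact. So if the third bound fails, there are $R\to\infty$ and $\|\varphi\|_R=1$ with $\|\varphi-\mathcal P(3U_R^2\varphi)\|_R\to0$. Since $|\mathcal P(3U_R^2\varphi)|\le Ce^{-0.9D}$, the translates $\varphi(P+\cdot)$ subconverge to a decaying function $\varphi_*\ne0$, even in $y_2$, with
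\[
(-\Delta+1-3w^2)\varphi_*=\lambda Z,\qquad\int\varphi_*Z=0 .
\]
Testing with $\pp_1w$ gives $\lambda=0$. The kernel of this operator is spanned by $\pp_1w,\pp_2w$ (cf.~\cite{K,NT}), and $\int Z\pp_1w\ne0$. Hence $\varphi_*=0$, a contradiction.
\end{proof}

The derivative $\mathcal T_0'$ is Lipschitz on bounded sets, uniformly in $R$. So on a ball of fixed radius about $U_R$,
\begin{equation}\label{stab}
\|U-U'\|_R\le C\|(I-\mathcal T_0)U-(I-\mathcal T_0)U'\|_R .
\end{equation}
By the contraction principle, $\mathcal T_0$ has exactly one fixed point in this ball for large $R$. It is nondegenerate and lies within $Ce^{-L}$ of $U_R$, hence in $\mathcal O_R$.

\begin{lem}\label{lcont}
Fix $d,k,b,\ep$ and $L_1>L_0$. There is a connected set of solutions $(U,\lambda,R)$ of \eqref{red}, with $U\in\mathcal O_R$, on which $L$ takes exactly the values in $[L_0,L_1]$.
\end{lem}

\begin{proof}
For $U\in\overline{\mathcal O_R}$ define $\mathcal T_bU=\tilde U$ by
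\[
(-\Delta+1+bm)\tilde U=(U^2+bn_0)U_++\lambda Z_R,\qquad\int\tilde UZ_R=0,
\]
where $m,n_0$ are determined by $U$. As $0\le m\le C\ep^{-2}$, the pair $(\tilde U,\lambda)$ is well defined. For bounded $R$ it satisfies $|\lambda|\le C'$ and $|\tilde U|+|\nabla\tilde U|\le C'e^{-0.9D}$, with $C'$ depending on the fixed data. With Lemma \ref{lV}, this shows that $(U,b,R)\mapsto(\tilde U,\lambda)$ is continuous and compact.

By Lemma \ref{lcomp} there are no fixed points on $\pp\mathcal O_R$. Hence $\deg(I-\mathcal T_b,\mathcal O_R,0)$ is independent of $b\in[0,1]$ and $L\ge L_0$. Take $b=0$ and $R$ large. By Lemma \ref{lcomp}, all fixed points then lie in the ball where \eqref{stab} holds. So the degree is $\pm1$. The lemma follows from the Leray--Schauder continuation theorem \cite{LS}.
\end{proof}

\section{Finding a Zero of $\lambda$}

Let $b>0$ and let $U\in\mathcal O_R$ solve \eqref{red}, so that $g=bU^2$. Let $\zeta(r)$ increase from $0$ at $r=5r_0$ to $1$ at $r=6r_0$, and be constant elsewhere. Multiplying \eqref{red} by $\zeta\pp_1U$ and integrating over $\Omega$, we get
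\begin{equation}\label{bal}
\lambda\int_\Omega U\pp_1Z_R=I_1-I_2,
\end{equation}
where
\[
I_1=\int_\Omega\zeta\,(\Delta U-U+U^3+bn_0U)\,\pp_1U,\qquad I_2=\frac12\int_\Omega\zeta\,m\,\pp_1g .
\]
The term $I_1$ is the attraction of the other spikes, and $I_2$ is the force exerted by the vortex.

\begin{lem}\label{lI1}
$I_1\asymp k^{-1}L^{-1/2}e^{-L}$.
\end{lem}

\begin{proof}
Let
\[
\mathsf e=\tfrac12|\nabla U|^2+\tfrac12U^2-\tfrac14U^4+\tfrac1{2\ep^2}|\nabla\rho_0|^2+\tfrac14n_0^2-\tfrac12gn_0 .
\]
By \eqref{rho}, $\mathsf e=\frac12(|\nabla U|^2+U^2)+O(e^{-8D/3})$. The integrand of $I_1$ is $\zeta$ times
\[
\nabla\cdot(\pp_1U\,\nabla U+\ep^{-2}\pp_1\rho_0\,\nabla\rho_0)-\pp_1\mathsf e .
\]
On $\pp\Omega$ the normal derivatives of $U,\rho_0$ vanish, and the outer normal has first component $-\sin\frac\pi k$. With $\Gamma=\{\theta=\pi/k\}$ we obtain
\begin{equation}\label{I1}
I_1=\sin\frac\pi k\Big(\int_\Gamma\zeta(|\nabla U|^2+U^2)+O(e^{-5L/4})\Big)+\text{terms containing }\nabla\zeta .
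\end{equation}

Let $G(y)=(1+|y|)^{-1/2}e^{-|y|}$. We have $(1-\Delta)U\le Ce^{-2D}$, and $m\le C$ for $r\ge4r_0$. Hence
\[
U+|\nabla U|\le C\sum_jG(x-P_j)\qquad\text{for }r\ge5r_0 .
\]
The terms containing $\nabla\zeta$ are therefore $O(k^2R^{-1}e^{-2R+12r_0})$. This is $o(k^{-1}L^{-1/2}e^{-L})$. Indeed, for $k=2$ we have $2R=L$ and $r_0=2K$, while for $k\ge3$ we have $2R\ge2L/\sqrt3$ and $r_0=o(R)$.

With $h_j=\operatorname{dist}(P_j,\Gamma)$ we have $\|G(\cdot-P_j)\|_{L^2(\Gamma)}\le Ch_j^{-1/4}e^{-h_j}$. Also $h_j\ge\max\{L/2,\,|j|L/C\}$ for $|j|\le k/2$. Summation gives the upper bound.

For the lower bound use Cartesian coordinates $(s,h)$ in which $\Gamma$ is the positive $s$-axis and $P=(s_0,L/2)$, where $s_0=R\cos\frac\pi k$. The half-plane
\[
\Pi=\{s-s_0+4h/\sqrt L>\sqrt L\}
\]
is at distance at least $(s_0+\sqrt L)/2$ from the origin. If $k\ge3$ this is at least $R/4$, and if $k=2$ then $d=1$. In both cases Lemma \ref{lpt} gives $m\le C/L$ in $\Pi$. Let $P^*$ be the reflection of $P$ in $\pp\Pi$, let $\nu^2=1+C/L$, and let $K_0$ be the modified Bessel function. Comparison in $\Pi\setminus B_1(P)$ gives
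\[
U(x)\ge C^{-1}\big(K_0(\nu|x-P|)-K_0(\nu|x-P^*|)\big).
\]
Take $x=(s,0)$ with $2\sqrt L\le s-s_0\le3\sqrt L$. Both $x$ and $P$ lie in $\Pi$, at distance at least $\sqrt L/2$ from $\pp\Pi$. So $|x-P^*|^2\ge|x-P|^2+L$. Also $|x-P|\le L/2+9$, and hence $|x-P^*|\ge|x-P|+\frac12$. Thus $U\ge C^{-1}L^{-1/2}e^{-L/2}$ on a segment of $\Gamma$ of length $\sqrt L$, on which $\zeta=1$. Now use \eqref{I1}.
\end{proof}

\begin{lem}\label{lI2}
We have
\[
\int_\Omega\frac{n_0}a-o(b)\le\frac R{q^2}\,I_2\le\int_\Omega n_0+o(b).
\]
In particular $I_2\asymp bq^2/R$.
\end{lem}

\begin{proof}
\emph{Step 1: a vector field.} We pass slowly from a translation near $P$ to a dilation away from $P$. With $\Lambda=L^{1/4}$, define in $\Omega$
\[
X=R^{-1}\big(\eta_1x-\eta_2(x-P)\big),\qquad\eta_1=\chi_\Lambda(r/R),\qquad\eta_2=\chi_\Lambda(\max\{1,D\}),
\]
and write $X(h)=X\cdot\nabla h$. The field is tangent to $\pp\Omega$ and is supported in
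\[
\Omega'=\Omega\cap\{R/\sqrt L\le r\le R\sqrt L\}.
\]
It equals $e_1$ for $D\le\Lambda$, and
\begin{equation}\label{X}
|X|\le\frac{Cr}R,\qquad|X-\zeta e_1|\le\frac{CD}R,\qquad R\,\nabla X=(\eta_1-\eta_2)\,\mathrm{Id}+O\Big(\frac1{\log L}\Big).
\end{equation}
Let $\Theta=b\ep^2q^2/R$, so that $\kappa^2/R\le\Theta$. For $r\ge5r_0$ we have $m\le C\hat q^2$ and $|\nabla g|\le Cbe^{-D}$. By \eqref{tail},
\[
\ep^2I_2=\frac{\ep^2}2\int_\Omega mX(g)+o(\Theta).
\]

\emph{Step 2: a Pohozaev identity.} In $\Omega'$ the pair $(\sigma,\psi)$ solves the Euler--Lagrange equations of
\[
\mathcal E=\frac{S^2}2\big(|\nabla\sigma|^2+\sigma^2|\nabla\psi|^2\big)+\frac{S^4}{4\ep^2}(\sigma^2-1)^2+S^2(\sigma^2-1)\Big(A\cdot\nabla\psi-\frac g2\Big).
\]
Let $\mathsf T=\nabla\sigma\otimes\mathcal E_{\nabla\sigma}+\nabla\psi\otimes\mathcal E_{\nabla\psi}-\mathcal E\,\mathrm{Id}$. Then $\int_\Omega X\cdot\mathcal E_x=\int_\Omega\mathsf T:\nabla X$, where $\mathcal E_x$ differentiates only $S,A,g$. There are no boundary terms, since $X$ extends by rotation to a smooth field on the plane.

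The same identity holds with $(S,A,\sigma,\psi)$ replaced by $(1,0,\rho_0,0)$; call that tensor $\mathsf T^0$. Subtract the two identities and use $S^2\sigma^2-a=-\ep^2m$. We find $\frac{\ep^2}2\int_\Omega mX(g)=J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1&=\frac12\int_\Omega(1-S^2)X(g),&J_2&=-\int_\Omega X(S^2)\,\frac{\pp\mathcal E}{\pp(S^2)},\\
J_3&=-\int_\Omega S^2(\sigma^2-1)\,X(A)\cdot\nabla\psi,&J_4&=\int_\Omega(\mathsf T-\mathsf T^0):\nabla X .
\end{align*}

\emph{Step 3: the terms $J_1,J_2,J_4$.} In $\Omega'$ we have $\hat q\le\pi/\sqrt L$. By \eqref{en}, \eqref{H} and \eqref{tail}, with norms in $L^2(\Omega')$,
\begin{equation}\label{norms}
\|\nabla\psi\|\le C\kappa,\qquad\|H\|=o(\kappa),\qquad\|e^{-D/2}H\|\le Cq\kappa .
\end{equation}
For the last bound, treat $r\ge R/2$ and $r\le R/2$ separately. Put
\[
\mathcal R=H^2+b\ep e^{-D}H+(b\ep\hat qe^{-D})^2+(b\ep\hat qe^{-D}+H)|\nabla\psi| .
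\]
Then $\int_{\Omega'}\mathcal R\le C\kappa^2$ and $\int_{\Omega'\cap\{D\ge\Lambda\}}\mathcal R=o(\kappa^2)$. By \eqref{rho} and Lemma \ref{lS},
\begin{align*}
\mathsf T-\mathsf T^0&=S^2\sigma^2\big(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2\mathrm{Id}\big)+O(\mathcal R),\\
\pp\mathcal E/\pp(S^2)&=\tfrac12|\nabla\rho_0|^2+\tfrac12(n_0-g)(a-1)+O(\mathcal R+|\nabla\psi|^2).
\end{align*}
The leading tensor is trace free, and $\nabla X=0$ for $D\le\Lambda$. So \eqref{X} gives $J_4=o(\Theta)$.

By Lemma \ref{lS}, $|X(S^2)|\le C\ep^2\hat q^2/R$, and $X(S^2)=(2+o(1))\ep^2q^2/R$ for $D\le\Lambda$. We integrate by parts in $J_1$, and in $J_2$ we use $\int_\Omega|\nabla\rho_0|^2=\int_\Omega(g-n_0)a$. This yields
\[
J_1=\frac{\ep^2q^2}R\int_\Omega g+o(\Theta),\qquad J_2=\frac{\ep^2q^2}R\int_\Omega(n_0-g)+o(\Theta).
\]

\emph{Step 4: the distortion of the flow.} The fields $A$ and $-R\,X(A)$ are both $O(\hat q)$, and both equal $q(e_2+o(1))$ for $D\le\Lambda$. By \eqref{norms}, the product of either with $S^2(\sigma^2-1)$ equals $q(a-1)e_2+o(\kappa)$ in $L^2(\Omega')$. Hence
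\[
J_3=-\frac YR+o(\Theta),\qquad Y=-q\int_\Omega\eta_1^2(a-1)\pp_2\psi .
\]
The phase equation is
\begin{equation}\label{phase}
\nabla\cdot\big(S^2\sigma^2\nabla\psi+S^2(\sigma^2-1)A\big)=0 .
\end{equation}
Test it with $\eta_1^2\psi$. Since $\psi$ vanishes on $\pp\Omega$, we have $\|\psi/r\|\le C\|\nabla\psi\|$, and so $\|\psi\nabla\eta_1\|=o(\kappa)$. Also $S^2\sigma^2=a+o(1)$ in $\Omega'$. Therefore
\[
\int_\Omega\eta_1^2a|\nabla\psi|^2=Y+o(\kappa^2).
\]
Young's inequality gives $2Y\le\int_\Omega\eta_1^2a|\nabla\psi|^2+q^2\int_\Omega(a-1)^2/a$. It follows that
\[
-o(\kappa^2)\le Y\le q^2\int_\Omega\frac{(a-1)^2}a+o(\kappa^2).
\]
Altogether $R\ep^2I_2=q^2\int_\Omega(a-1)-Y+o(R\Theta)$. As $a-1=\ep^2n_0$, the two inequalities of the lemma follow.

Finally, dividing the equation for $\rho_0$ by $\rho_0$ gives $\int_\Omega(n_0-g)=\int_\Omega|\nabla\rho_0|^2/a\ge0$. By Lemma \ref{lcomp} and \eqref{rho}, $\int_\Omega n_0\asymp b$. Since $1\le a\le C$, the last assertion follows.
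\end{proof}

Because $R\asymp kL$, the two lemmas say that
\begin{equation}\label{two}
RL^2I_1\asymp L^{5/2}e^{-L},\qquad RL^2I_2\asymp bd^2/k^2 .
\end{equation}
Fix $L_0$. If $bd^2/k^2\le C_0^{-2}$ with $C_0$ a large absolute constant, then \eqref{bal} shows that $\lambda>0$ for every solution with $L=L_0$. For $L_1$ large, depending on $b,d,k$, it shows that $\lambda<0$ for every solution with $L=L_1$. By Lemma \ref{lcont}, some solution has $\lambda=0$.

\section{Proof of Theorem \ref{t1}}

Take $b=\beta$ and $\ep=\sqrt{1-\beta}$. The solution with $\lambda=0$ solves \eqref{res}, and so gives a $(d,k)$-solution of \eqref{sys}. Put $l=R/\ep$. Then \eqref{shape} follows from Lemma \ref{lcomp}, and \eqref{law} from \eqref{two}. Since $U(Re^{i\pi/k})\le Me^{-L/3}<U(P)$, the function $u$ is nonradial.

The map $\vec n$ takes values in the upper hemisphere. There the area form is the differential of $(n_1dn_2-n_2dn_1)/(1+n_3)$. By Stokes' theorem,
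\[
4\pi Q=\lim_{\Lambda\to\infty}\int_{\pp B_\Lambda}(1-n_3)\,d(\arg v)=2\pi d,
\]
because $n_3$ decays exponentially and $\nabla\arg v$ is bounded at infinity.

Now fix $d,k$ and let $\beta\to0$; constants may depend on $d,k$. By \eqref{law} and $\ep=1+O(\beta)$, we have $l=\hat l_\beta+O(1)$ and $e^{-L}\le C\beta$. Lemma \ref{lcomp} gives $\|U-U_R\|_R\to0$. Also $U-\mathcal T_0U=\beta\mathcal P(nU)$ with $|n|\le C$. So \eqref{stab} and Lemma \ref{llin} give $\|U-U_R\|_R\le C\beta$, and hence $u=u_l+O(\beta)$.

For $r\ge4r_0$ we have $|\sigma-1|\le C\beta$. Apply the local maximum estimate to \eqref{phase} on the annuli $\{s<r<4s\}$, $s\ge4r_0$, together with Poincar\'e's inequality in $\theta$. We get
\begin{equation}\label{psi}
\sup_{r\ge5r_0}|\psi|\le C\|\nabla\psi\|_{L^2(r>4r_0)}+C\sup_{r\ge4r_0}|\sigma^2-1|\le C\beta .
\end{equation}
Thus $\phi=V-Se^{id\theta}$ is $O(\beta)$ for $r\ge5r_0$.

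Next integrate $\pp_r\omega$ inwards from $r=6r_0$. Since $rS^2$ is increasing, \eqref{en} gives $\|S(\omega-1)\|_{L^2(B_{6r_0})}\le C\beta$, and hence $\|\phi\|_{L^2(B_{6r_0})}\le C\beta$. As $|\Delta\phi|\le C(|\phi|+\beta S)$, it follows that $|\phi|\le C\beta$ everywhere. Lemma \ref{lvan} improves this to $|\phi|\le C\beta S$. This proves \eqref{form}.\qed

\section{Proof of Theorem \ref{t2}}

\noindent{\bf Proof of (i).} If $\beta>1$, then $-\Delta u\ge\frac{\beta-1}2u$ on arbitrarily large discs, which is impossible for $u>0$.

Let $\beta=1$, $k\ge4d$ and $n=|v|^2-1$. The equations read
\[
-\Delta u=(u^2+n)u,\qquad-\Delta v=(u^2-n)v .
\]
Fix $x_0\ne0$ with argument $\theta_0$, and let $B=B_{s_0}(x_0)$ with $s_0=|x_0|/(10d)$. By admissibility $\langle e^{id\theta_0},v\rangle>0$ in $B$. So both equations have positive solutions in $B$, and
\begin{equation}\label{hardy}
\int(u^2\pm n)\chi^2\le\int|\nabla\chi|^2\qquad\text{for }\chi\in H^1_0(B).
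\end{equation}
If $u\le\mu$ on a disc $B_s(x)$, then $y=n-\mu^2$ satisfies $\Delta y\ge2y^2$ wherever it is positive in that disc. Comparison with $Cs^2(s^2-|\cdot-x|^2)^{-2}$ gives
\begin{equation}\label{KO}
n(x)\le\mu^2+Cs^{-2}.
\end{equation}

Let $2T$ be the maximum of $(s_0-|x-x_0|)u(x)$ in $B$, attained at $x_1$, and let $\mu=u(x_1)$. Then $u\le2\mu$ in $B_{T/\mu}(x_1)\subset B$. Suppose $T\ge2$. By \eqref{KO}, $-\Delta u\le C\mu^2u$ in $B_{1/\mu}(x_1)$. The mean value inequality then gives $\int_{B_{1/\mu}(x_1)}u^2\ge1/C$. Adding the two inequalities \eqref{hardy}, with a logarithmic cutoff, bounds the same integral by $2\pi/\log T$. Hence $T\le C$, so $u\le Cd/r$. By \eqref{KO},
\begin{equation}\label{small}
5u^2+n\le C_2d^2/r^2
\end{equation}
with an absolute constant $C_2$.

Now test the equations with $\chi^2u$ and $\chi^2v$, where $\chi$ is a standard cutoff for $B$. By \eqref{hardy}, \eqref{small} and a covering argument, $\int_{s<r<2s}(|\nabla u|^2+|\nabla v|^2)$ is bounded independently of $s$.

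Put $\varphi=u_\theta$ and $\phi=v_\theta-idv$, so that $n_\theta=2\langle v,\phi\rangle$. Then
\[
-\Delta\varphi=(3u^2+n)\varphi+un_\theta,\qquad-\Delta\phi=(u^2-n)\phi+(2u\varphi-n_\theta)v .
\]
Test these with $\chi_\Lambda^2\varphi$ and $\chi_\Lambda^2\phi$, add, and use $2u\varphi n_\theta-\frac12n_\theta^2\le2u^2\varphi^2$. We obtain
\[
\int|\nabla(\chi_\Lambda\varphi)|^2-(5u^2+n)\chi_\Lambda^2\varphi^2+\mathcal Q_v(\chi_\Lambda\phi)\le\int|\nabla\chi_\Lambda|^2(\varphi^2+|\phi|^2).
\]
The right side is $O(1/\log\Lambda)$ by the bound on annuli. The function $i\phi$ is symmetric, so $\mathcal Q_v(\chi_\Lambda\phi)=\mathcal Q_v(i\chi_\Lambda\phi)\ge0$ by Lemma \ref{lpos}. On each circle, $\varphi$ has mean zero and period $2\pi/k$. So the left side is at least $(k^2-C_2d^2)\int\chi_\Lambda^2\varphi^2/r^2$. After enlarging $C_0$, we conclude that $\varphi=0$ when $k\ge C_0d$.\qed

\medskip
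For part (ii) we need a singular solution of the linearized equation. The positivity argument in the next proof is of the kind used by Beaulieu \cite{B}.

\begin{lem}\label{lsing}
Let $2\le k<2d$. There is a solution $\Phi=v_d\big(p_1(r)\cos k\theta+ip_2(r)\sin k\theta\big)$ of $\mathcal L\Phi=0$ in $\R^2\setminus\{0\}$ such that
\[
|\Phi|+r|\nabla\Phi|=O(r^{1/2-d})\ \text{ as }r\to0,\qquad p_1\sim-dk\,r^{-k-2},\quad p_2\sim r^{-k}\ \text{ as }r\to\infty .
\]
\end{lem}

\begin{proof}
The equation $\mathcal L\Phi=0$ is the system
\begin{equation}\label{ode}
\frac{(rS_d^2p_1')'}{rS_d^2}=\Big(\frac{k^2}{r^2}+2S_d^2\Big)p_1+\frac{2dk}{r^2}p_2,\qquad\frac{(rS_d^2p_2')'}{rS_d^2}=\frac{k^2}{r^2}p_2+\frac{2dk}{r^2}p_1 .
\end{equation}
In the unknowns $S_d(p_1\pm p_2)$ the origin is a regular singular point with exponents $\pm(d+k)$ and $\pm|d-k|$. Since $|d-k|\le d-1$, exactly three of them exceed $\frac12-d$. So the solutions with the required bound at the origin form a hyperplane $\Sigma$ in the four-dimensional solution space.

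Standard asymptotic integration at infinity (cf.~\cite{B} and \cite[Section 2]{DLMWY}) gives a solution $p^a$ with the stated algebraic behaviour. It also gives a solution $p^e$ with $p^e_1\sim r^{-1/2}e^{-\sqrt2r}$, $p_2^e=O(r^{-2}p_1^e)$, and exponentially small derivatives.

For $p^e$ both right sides in \eqref{ode} are positive for large $r$. So $p_j^e>0>(p_j^e)'$ there. All coefficients in \eqref{ode} are positive, so these signs persist as $r$ decreases, and $-rS_d^2(p_1^e)'\ge c>0$ for $r\le1$. Thus $S_dp_1^e\ge c'r^{-d}$ near $0$, and $p^e\notin\Sigma$. Therefore $p^a+sp^e\in\Sigma$ for some $s\in\R$.
\end{proof}

\noindent{\bf Proof of (ii).} Constants may depend on $d,k$ and on the sequence. Put $\phi=v-v_d$ and $\delta=\beta^{2/3}$. Suppose that, along a subsequence, each $v/v_d$ is bounded near $0$. Lemma \ref{lvan} then gives $|\phi|\le C\delta S_d$, and so
\[
\mathcal L\phi=-\beta u^2v+|\phi|^2v+2\langle v_d,\phi\rangle\phi=-\beta u_l^2v_d+O(\delta^2S_d).
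\]
Pair this with $\Phi$ times a cutoff that equals $1$ for $r\le1/\beta$ and $0$ for $r\ge2/\beta$, and integrate by parts. The origin contributes nothing, since $|\phi|+r|\nabla\phi|=O(r^d)$. At infinity $|\Phi|+|\nabla\Phi|=O(r^{-2})$, so the cutoff contributes $O(\delta\beta)$. We get
\[
\beta\int u_l^2S_d^2\,p_1\cos k\theta=O(\beta^{4/3}|\log\beta|).
\]
The left side equals $-\beta\,l^{-k-2}\big(dk^2\int w^2+o(1)\big)$. This contradicts $l=O(|\log\beta|)$.\qed

\section{Proof of Theorem \ref{t3}}

Fix $d,k$, allow all constants to depend on them, and let $\frac12\le\ep\le1$. Lemma \ref{lpt} and Sections 4 and 5 then use only the following facts about the solution $V$ of \eqref{V}:
\begin{itemize}
\item $V$ is symmetric, depends continuously on $g$, and satisfies $|V|\le\rho_0$;
\item for $r\ge2r_0$ it equals $\rho_0S\tau e^{i(d\theta+\psi)}$, where $\psi=0$ on $\pp\Omega$ and \eqref{en} holds in that region.
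\end{itemize}
We construct such a $V$ for $0\le b\le b_0(d,k)$ by solving \eqref{W}. After a dilation by a bounded factor we may take $\ep=1$ in that equation.

For symmetric $\phi$ write $\phi=v_d(\phi_1+i\phi_2)$ in $\{r>1\}$. Let $\mathcal H$ be the Hilbert space of such functions with
\[
\|\phi\|^2=\|\phi\|_{H^1(B_2)}^2+\int_{r>1}|\nabla\phi_1|^2+\phi_1^2+|\nabla\phi_2|^2<\infty .
\]
Let $\mathcal H_2$ be the space whose norm also includes the $L^2$ norms of $\nabla^2\phi$ on $B_2$ and of $\nabla^2\phi_1,\nabla^2\phi_2$ on $\{r>1\}$. Since $\phi_2=0$ on $\pp\Omega$, compactly supported functions are dense in $\mathcal H$.

Outside a disc, the quadratic form of $-\mathcal L$ has density
\[
S_d^2\big(|\nabla\phi_1|^2+|\nabla\phi_2|^2+2S_d^2\phi_1^2+4\phi_1A\cdot\nabla\phi_2\big).
\]
As $A\to0$ at infinity, the form is a compact perturbation of a coercive one. So $\mathcal L:\mathcal H\to\mathcal H'$ is Fredholm of index zero. A kernel element lies in $\mathcal H_2$ by elliptic regularity, so $\phi_1$ is bounded. Then $\phi_2$ is bounded as in \eqref{psi}, because $\nabla\cdot(S_d^2\nabla\phi_2+2S_d^2\phi_1A)=0$. By hypothesis the kernel is therefore trivial. By elliptic regularity, $\mathcal L:\mathcal H_2\to\mathcal H'\cap L^2$ is an isomorphism.

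As in \cite{DKM}, we perturb additively in the core and multiplicatively outside:
\[
W=(1-\eta(r))(v_d+\phi)+\eta(r)\,v_d(1+\phi_1)e^{i\phi_2}.
\]
Let $\mathcal G(\phi,a)$ be the Euler--Lagrange expression of $\frac a2|\nabla W|^2+\frac{a^2}4(1-|W|^2)^2$ in the variable $\phi$. For small $\phi\in\mathcal H_2$, the equation $\mathcal G=0$ is equivalent to \eqref{W}. For $r>2$, with $\tau=1+\phi_1$ and $\psi=\phi_2$, its two components are
\begin{gather*}
-S_d\nabla\cdot\big(a\nabla(S_d\tau)\big)+aS_d^2\tau|A+\nabla\psi|^2-a^2S_d^2\tau(1-S_d^2\tau^2),\\
-\nabla\cdot\big(aS_d^2\tau^2\nabla\psi+S_d^2(a\tau^2-1)A\big).
\end{gather*}
They are polynomial in $\phi_1$, $\nabla\phi_2$ and their derivatives. By Sobolev embedding, $\mathcal G(\cdot,a)$ is a smooth map from a neighbourhood of $0$ in $\mathcal H_2$ to $\mathcal H'\cap L^2$. By \eqref{rho} and \eqref{tail}, uniformly in $R$,
\[
\|\mathcal G(0,a)\|\le Cbq,\qquad\|D_\phi\mathcal G(\phi,a)+\mathcal L\|\le C(b+\|\phi\|_{\mathcal H_2}).
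\]
For $b\le b_0$ the contraction principle gives a unique small zero $\phi$. It depends continuously on $g$ and satisfies $\|\phi\|_{\mathcal H_2}\le Cbq$. Since $|W|\to1$ at infinity, the maximum principle gives $|W|\le1$. Thus $V=\rho_0W$ has the properties listed above.

Sections 4 and 5, with $b$ restricted to $[0,b_0]$, now give a solution of \eqref{sys} for small $\beta$. The statements about $Q$, $l$ and $u$ follow as in Section 6. Finally, $v=v_d+O(\beta)$ holds on bounded sets by the $\mathcal H_2$ bound, and near infinity by \eqref{psi}.\qed

\begin{thebibliography}{99}
\bibitem{B} A. Beaulieu, Bounded solutions for an ordinary differential system from the Ginzburg--Landau theory, arXiv:1909.12621.
\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986), 55--64.
\bibitem{BS} J. Busca and B. Sirakov, Symmetry results for semilinear elliptic systems in the whole space, J. Differential Equations 163 (2000), 41--56.
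\bibitem{DKM} M. del Pino, M. Kowalczyk and M. Musso, Variational reduction for Ginzburg--Landau vortices, J. Funct. Anal. 239 (2006), 497--541.
\bibitem{DLMWY} M. del Pino, Y. Liu, M. Musso, J. Wei and W. Yang, Nondegeneracy and Morse index of Ginzburg--Landau vortices, arXiv:2608.04976.
\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, Adv. Math. Suppl. Stud. 7A (1981), 369--402.
\bibitem{HH} R.-M. Herv\'e and M. Herv\'e, \'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg--Landau, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994), 427--440.
\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LM} L. Lassoued and P. Mironescu, Ginzburg--Landau type energy with discontinuous constraint, J. Anal. Math. 77 (1999), 1--26.
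\bibitem{LS} J. Leray and J. Schauder, Topologie et \'equations fonctionnelles, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.
\bibitem{LWW} T. Li, J. Wei and Y. Wu, Infinitely many nonradial positive solutions for multi-species nonlinear Schr\"odinger systems in $\R^N$, arXiv:2210.03330.
\bibitem{LW} T.-C. Lin and J. Wei, Half-skyrmions and spike-vortex solutions of two-component nonlinear Schr\"odinger systems, arXiv:math/0703863.
\bibitem{M} P. Mironescu, Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale, C. R. Acad. Sci. Paris S\'er. I 323 (1996), 593--598.
\bibitem{NT} W.-M. Ni and I. Takagi, Locating the peaks of least-energy solutions to a semilinear Neumann problem, Duke Math. J. 70 (1993), 247--281.
\bibitem{Re} D. Rens, Computer-assisted Morse indices of nonmagnetic Ginzburg--Landau vortices of degrees four through eight, arXiv:2612.04434.
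\bibitem{WY} J. Wei and S. Yan, Infinitely many positive solutions for the nonlinear Schr\"odinger equations in $\R^N$, Calc. Var. Partial Differential Equations 37 (2010), 423--439.
\end{thebibliography}

\end{document}
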